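\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\he}{\widehat\eta}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sP}{\mathsf P}
\newcommand{\fL}{\mathfrak L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title[Uniform hydrodynamics and fluctuations]{A boundary driven generalised contact process: optimal hydrodynamics for all times, hydrostatics, and fluctuations in every dimension}
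\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the generalised contact process with fast stirring of Kuoch, Mourragui and Saada, in an infinite slab in contact with reservoirs. For every dimension $d$ and all values of the rates, we prove that the hydrodynamic limit holds uniformly in $t\in[0,\infty)$, from any initial law, with an error of order $N^{-d/2}+N^{-1}$. This order is optimal. The hydrostatic limit holds with the same error. The density fluctuations around the mean are Gaussian in every dimension, both along the evolution and in the stationary state. The main tool is a concentration inequality whose constant does not depend on the speed of the stirring.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with a lattice model of two insect populations, wild and sterile. They follow the contact process with random slowdowns of \cite{K}, which describes the sterile insect technique: sterile individuals are released at a constant rate, and their presence lowers the birth rate of the wild ones. The populations live in a slab of width of order $N$ in $\Z^d$. They are stirred at rate $N^2$ and exchanged with reservoirs on the two faces of the slab.

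Kuoch, Mourragui and Saada \cite[Theorem 3.1]{KMS} proved that the empirical densities converge, on bounded time intervals, to the solution of a reaction-diffusion system with Dirichlet conditions. Their entropy method gives no rate, and they raised hydrostatics and fluctuations as further questions. Mourragui, Saada and Velasco \cite{MSV} then treated a finite cylinder with slowed reservoirs. They obtained the hydrostatic limit under conditions on the rates. Outside these conditions they left open even the uniqueness of the stationary solution.

Fluctuations of stirring dynamics with a reaction term have been studied since \cite{DFL}. The relative entropy method of Jara and Menezes \cite{JM1,JM2} gives nonequilibrium fluctuations for $d\le3$. Gon\c calves, Jara, Marinho and Menezes \cite{GJMM} used it for the stationary state of a one-species model on the torus. For a small nonlinearity they proved a quantitative law of large numbers, and a central limit theorem when $d\le3$. The recent theorem of Landim and Sethuraman \cite{LS} on gradient exclusion processes also requires $d\le 3$.

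We prove the following for the model of \cite{KMS}, with no restriction on $d$ and no smallness condition.
\begin{itemize}
\item The hydrodynamic limit holds uniformly over all times, from any initial law, at the optimal rate $N^{-d/2}+N^{-1}$ (Theorem \ref{th:hydro} and Proposition \ref{pr:opt}).
\item The limiting system has a unique stationary solution. For large $N$ the process has a unique invariant measure, which satisfies the hydrostatic limit at the same rate (Theorem \ref{th:stat}).
\item The density field, centred at its mean, has Gaussian fluctuations, in and out of the stationary state (Theorem \ref{th:clt}). To our knowledge, for stirring with a nonlinear reaction this was not known in any dimension $d\ge4$.
\end{itemize}
We also remove the conditions on the rates from the hydrostatic theorem of \cite{MSV}, unless both faces are of Neumann type (Theorem \ref{th:slow}). We do not treat that last case, nor fluctuations with slowed reservoirs, nor large deviations.

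Our key tool is Proposition \ref{pr:conc}. It bounds the fluctuations of any observable by its sensitivity to the state of single sites. Bounds of this kind, obtained by coupling, appear in \cite{CCR,RV}. The difficulty here is that the exchanges have rate $N^2$, so that a direct estimate loses this factor. We recover it by a commutation argument in the spirit of Bakry and \'Emery (see \cite{BGL}): the quadratic variation due to exchanges is dominated by the dissipation of the single-site derivatives.

The other ingredients have well-known ancestors. We compare stirring particles with independent walks as in \cite{DP} and \cite[Chapter VIII]{L}. Attractiveness comes from \cite{K}, and monotone coordinates for the limiting system were used in \cite{MSV}. We add to monotonicity a sublinearity argument of Krasnosel'skii type \cite{Kr}. We then transfer the resulting stability to the particle system by path coupling \cite{BD}. Rapid mixing of attractive one-species models on the torus was derived from macroscopic stability in \cite{TT,Tr}.

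Section \ref{s:model} describes the model and Section \ref{s:res} states the results. Section \ref{s:out} reduces Theorems \ref{th:hydro} and \ref{th:stat} to four propositions. After some random walk estimates in Section \ref{s:rw}, these are proved in Sections \ref{s:conc} to \ref{s:pde}. Section \ref{s:clt} is devoted to fluctuations and to the optimality of the rate.

\section{Description of the model}\label{s:model}

\subsection{The generator}
Let $d\ge1$ and
\[
\Lambda_N=\{-N,\dots,N\}\times\Z^{d-1},\quad \Gamma_N=\{-N,N\}\times\Z^{d-1},\quad
\Lambda=(-1,1)\times\R^{d-1},\quad\Gamma=\partial\Lambda .
\]
We write $u=(u_1,\check u)$ for points of $\R^d$, and $x\sim y$ for neighbours in $\Lambda_N$. A configuration is an element $\eta$ of $E^{\Lambda_N}$, where $E=\{0,1,2,3\}$. The four states mean empty, wild only, sterile only, and both. Let $(\be_i)$ be the canonical basis of $\R^E$, let $\cS\subset\R^E$ be the set of probability vectors, and put $\he(x)=\be_{\eta(x)}$.

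Throughout, we assume that
\[
\lambda_1>0,\qquad 0\le\lambda_2\le\lambda_1,\qquad r\ge0,
\]
and that $b:\Gamma\to\cS$ is of class $C^2$ with bounded derivatives and $\inf b_1>0$. Set $\ell(\rho)=\lambda_1\rho_1+\lambda_2\rho_3$ and $\beta(x,\eta)=\sum_{y\sim x}\ell(\he(y))$. The nonzero reaction rates $c_{ij}(\beta)$ are
\[
c_{01}=c_{23}=\beta,\qquad c_{02}=c_{13}=r,\qquad c_{10}=c_{20}=c_{31}=c_{32}=1 .
\]
Let $\eta^{xy}$ be $\eta$ with the states of $x$ and $y$ exchanged, and let $\eta^{x\to j}$ be $\eta$ with the state of $x$ set to $j$. The generator of \cite{KMS} is $\fL_N=\fL^0_N+\mathbb L_N$, where
\begin{align*}
\fL_N^0f(\eta)&=N^2\sum_{\{x,y\}:\,x\sim y}[f(\eta^{xy})-f(\eta)]
+N^2\sum_{x\in\Gamma_N}\sum_{j\in E}b_j(x/N)[f(\eta^{x\to j})-f(\eta)],\\
\mathbb L_Nf(\eta)&=\sum_{x\in\Lambda_N}\sum_{j\in E}c_{\eta(x)j}(\beta(x,\eta))[f(\eta^{x\to j})-f(\eta)] .
\end{align*}
We denote the process by $(\eta_t)$, and the semigroups of $\fL_N$ and $\fL_N^0$ by $S_t$ and $S_t^0$.

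\subsection{Graphical construction}
Write $\eta=\xi+2\omega$ with $\xi,\omega\in\{0,1\}^{\Lambda_N}$. The process is driven by independent Poisson marks.
\begin{itemize}
\item Each bond carries exchanges at rate $N^2$. Each $x\in\Gamma_N$ is reset, at rate $N^2$, to an independent sample of $b(x/N)$.
\item At each site, $\xi$ is set to $0$ at rate $1$, $\omega$ is set to $0$ at rate $1$, and $\omega$ is set to $1$ at rate $r$.
\item For $z\sim y$, arrows from $z$ to $y$ occur at rate $\lambda_1$ and carry a uniform label in $(0,\lambda_1)$. An arrow sets $\xi(y)=1$ if its label is at most $\ell(\he(z))$.
\end{itemize}
Copies of the process will always be coupled by using the same marks. Since $\lambda_2\le\lambda_1$, every mark preserves the partial order $\eta\preceq\eta'$ defined by $\xi\le\xi'$ and $\omega\ge\omega'$. State $2$ is the smallest and state $1$ is the largest.

\subsection{Regular measures}
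For a function $f$ of the configuration, put
\[
\delta_xf=\sup_{\eta,i,j}|f(\eta^{x\to i})-f(\eta^{x\to j})|,
\]
and let $\|\delta f\|_q$ be the $\ell^q$ norm of $(\delta_xf)_x$. Let $\cD$ be the space of continuous $f$ with $\|\delta f\|_1<\infty$. It is preserved by $S_t$ and $S^0_t$, and the generators act on it by the formulas above \cite[Chapter I]{L}. We call a probability measure $\mu$ \emph{$K$-regular} if
\[
\|f-\mu(f)\|_{L^p(\mu)}\le Kp\,\|\delta f\|_2\qquad\text{for all }f\in\cD,\ p\ge2 .
\]
By the bounded differences inequality, all product measures are $1$-regular. This includes Dirac masses.

\section{The results}\label{s:res}

\subsection{Notation}
Constants $C$, $c>0$ and $N_0$ depend only on $d,\lambda_1,\lambda_2,r,b$, and any further dependence is shown by a subscript. Test functions take values in $\R^E$. We write
\[
\langle\pi^N_t,G\rangle=N^{-d}\sum_{x\in\Lambda_N}G(x/N)\cdot\he_t(x),\qquad
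\langle\rho,G\rangle=\int_\Lambda\rho\cdot G\,du .
\]
A sequence $(\mu_N)$ is \emph{associated with} a measurable profile $\gamma:\Lambda\to\cS$ if $\langle\pi_0^N,G\rangle\to\langle\gamma,G\rangle$ in $\mu_N$-probability for all $G\in C_c(\overline\Lambda)$.

The reaction term is
\[
F(\rho)=\sum_{i,j}\rho_i\,c_{ij}(2d\ell(\rho))(\be_j-\be_i)=M\rho+2d\,\ell(\rho)B\rho ,
\]
where $M$ is a constant matrix and $B\rho=\rho_0(\be_1-\be_0)+\rho_2(\be_3-\be_2)$. The hydrodynamic equation is
\begin{equation}\label{pde}
\partial_t\rho=\Delta\rho+F(\rho)\ \text{ in }\Lambda,\qquad\rho|_\Gamma=b,\qquad\rho|_{t=0}=\gamma .
\end{equation}
For $\gamma\in L^\infty(\Lambda;\cS)$, we denote its mild solution by $\Phi_t\gamma$. It takes values in $\cS$, and it is the weak solution considered in \cite{KMS}.

Put $\iota x=(x_1/(N+1),\check x/N)$. For a function $g$ on $\Lambda_N$, let $\overline g$ be the step function on $\Lambda$ such that $\overline g(u)=g(x)$ when $\iota x$ is the point of $\iota\Lambda_N$ closest to $u$.

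\subsection{Hydrodynamics for all times}

\begin{theorem}\label{th:hydro}
\textup{(a)} For every initial law, all $N\ge1$, $p\ge2$ and $G\in C_c^\infty(\Lambda)$,
\begin{equation}\label{main}
\sup_{t\ge0}\big\|\langle\pi_t^N,G\rangle-\langle\Phi_t\overline{\he_0},G\rangle\big\|_{L^p}
\le C_G\big(pN^{-d/2}+N^{-1}\big).
\end{equation}
\textup{(b)} If the initial law is the product measure with marginals $\gamma(x/N)$, for a Lipschitz profile $\gamma$, then \eqref{main} holds with $\Phi_t\gamma$ in place of $\Phi_t\overline{\he_0}$ and a constant $C_{G,\gamma}$.

\noindent\textup{(c)} If $(\mu_N)$ is associated with a measurable profile $\gamma$, then for every $G\in C_c(\overline\Lambda)$,
\[
\lim_{N\to\infty}\ \sup_{t\ge0}\ \E_{\mu_N}\big|\langle\pi_t^N,G\rangle-\langle\Phi_t\gamma,G\rangle\big|=0 .
\]
\end{theorem}

\subsection{Hydrostatics}

\begin{theorem}\label{th:stat}
Equation \eqref{pde} has a unique stationary solution $\rho^*$ with values in $\cS$, and $\|\Phi_t\gamma-\rho^*\|_\infty\le Ce^{-ct}$ for all $\gamma$. For $N\ge N_0$ the process has a unique invariant measure $\mu_N^*$. This measure is $C$-regular, and for $f\in\cD$, $p\ge2$ and $G\in C^\infty_c(\Lambda)$,
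\begin{gather}
\sup_\eta|S_tf(\eta)-\mu_N^*(f)|\le Ce^{-ct}\|\delta f\|_1,\label{erg}\\
\big\|\langle\pi^N,G\rangle-\langle\rho^*,G\rangle\big\|_{L^p(\mu_N^*)}\le C_G\big(pN^{-d/2}+N^{-1}\big).\label{statrate}
\end{gather}
\end{theorem}

\begin{proposition}\label{pr:opt}
Suppose that $b$ is constant and $b_0+b_1\ne1/(1+r)$. Let $G=g(\be_0+\be_1)$, where $g\in C_c^\infty(\Lambda)$ is nonnegative and not identically zero. For $p=2$ and large $N$, the left-hand sides of \eqref{main} and \eqref{statrate} are at least $c_G(N^{-d/2}+N^{-1})$.
\end{proposition}

The model of \cite{MSV} lives on $\{-N,\dots,N\}\times(\Z/N\Z)^{d-1}$. Its exchanges have rate $DN^2$, and its two reservoirs have rates $N^{2-\theta_-}$ and $N^{2-\theta_+}$. By \cite[Theorem 1]{MSV}, from a continuous initial profile the empirical densities converge to the solution of $\partial_t\rho=D\Delta\rho+F(\rho)$. The condition on a face with exponent $\theta$ is $\rho=b$ if $0\le\theta<1$, $D\partial_n\rho=b-\rho$ if $\theta=1$, and $\partial_n\rho=0$ if $\theta>1$.

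\begin{theorem}\label{th:slow}
In the setting of \cite{MSV}, assume that $\min(\theta_-,\theta_+)\le1$. For all $D>0$, $r>0$ and $0<\lambda_2<\lambda_1$, the hydrodynamic equation has a unique stationary solution with values in $\cS$. It attracts all $\cS$-valued solutions exponentially fast, and the invariant measures are associated with it.
\end{theorem}

\subsection{Fluctuations}
Define the fluctuation field
\[
Y_t^N(G)=N^{d/2}\big(\langle\pi^N_t,G\rangle-\E\langle\pi^N_t,G\rangle\big).
\]
For $\rho\in\cS$ and $h\in\R^E$, let $\Var_\rho(h)=\sum_i\rho_ih_i^2-(\rho\cdot h)^2$. For a profile $\rho$, consider the quadratic form
\[
\cQ(\rho;H)=\int_\Lambda\Big\{2\sum_{k=1}^d\Var_{\rho}(\partial_kH)+\sum_{i,j}\rho_i\,c_{ij}(2d\ell(\rho))(H_j-H_i)^2\Big\}du ,
\]
and let $\cQ(\rho;H,H')$ be the associated bilinear form. Given $\rho_s=\Phi_s\gamma$, let $(\phi^{t,G}_s)_{s\le t}$ be the solution in $C([0,t];L^2)\cap L^2([0,t];H^1_0)$ of
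\[
\partial_s\phi+\Delta\phi+F'(\rho_s)^{*}\phi=0,\qquad\phi_t=G .
\]

\begin{theorem}\label{th:clt}
Let $d\ge1$.

\noindent\textup{(a)} Let the measures $\mu_N$ be $K$-regular for a fixed $K$, and associated with $\gamma$. Assume that the finite-dimensional distributions of $(Y_0^N(G))_{G\in C_c^\infty(\Lambda)}$ converge to those of a field $Y_0$. Then $Y_0$ extends continuously to $L^2(\Lambda)$. Jointly for any finite family of $G\in C_c^\infty(\Lambda)$, the processes $(Y^N_t(G))_{t\ge0}$ converge in law, in the Skorohod topology, to
\[
Y_t(G)=Y_0(\phi_0^{t,G})+X_t(G).
\]
Here $X$ is a centred Gaussian field, independent of $Y_0$, with
\[
\E\,X_t(G)X_{t'}(G')=\int_0^{t\wedge t'}\cQ\big(\rho_s;\phi_s^{t,G},\phi_s^{t',G'}\big)\,ds .
\]
\textup{(b)} Under $\mu^*_N$, the field $Y_0^N$ converges in finite-dimensional distributions to the centred Gaussian field with
\[
\E\,Y_0(G)^2=\int_0^\infty\cQ\big(\rho^*;e^{s(\Delta+F'(\rho^*)^*)}G\big)\,ds<\infty ,
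\]
where $\Delta$ is the Dirichlet Laplacian. In particular, \textup{(a)} applies to the stationary process.
\end{theorem}

Part (a) covers any sequence of deterministic configurations that has a limiting profile. In that case $Y_0=0$.

\begin{remark}\rm
By \eqref{unifbias} below, for $d\le3$ one may centre the field at the solution of the lattice equation \eqref{lat} instead. For $d\ge2$ one cannot in general centre it at the solution of \eqref{pde}, because the proof of Proposition \ref{pr:opt} exhibits a bias of exact order $N^{-1}$.
\end{remark}

\section{Outline of the proofs of Theorems \ref{th:hydro} and \ref{th:stat}}\label{s:out}

For a function $g$ on $\Lambda_N$, extended by $0$ to $\Z^d$, put
\[
Ag(x)=N^2\sum_{y\in\Z^d:\,|y-x|=1}(g(y)-g(x)),\qquad\cA g(x)=Ag(x)+N^2\one_{\Gamma_N}(x)\,b(x/N),
\]
\[
Q_N(g)(x)=\sum_{y\sim x}\ell(g(y))\,Bg(x),\qquad F_N(g)=Mg+Q_N(g).
\]
Then $\fL_N^0\he=\cA\he$ and $\mathbb L_N\he=F_N(\he)$. Moreover,
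\begin{equation}\label{taylor}
F_N(g+h)=F_N(g)+F_N'(g)h+Q_N(h).
\end{equation}
Let $\Phi^N_t$ be the flow on $\cS^{\Lambda_N}$ of the lattice equation
\begin{equation}\label{lat}
\partial_tg=\cA g+F_N(g).
\end{equation}
We write $m_t=\E\,\he_t$, and $\cC_t(y,z)$ for the covariance matrix of $\he_t(y)$ and $\he_t(z)$. Finally, let
\[
a_t=(1+N^2t)^{-1/2},\qquad\eps_N=\log(2N)\int_0^1a_s^d\,ds .
\]
The integral is of order $N^{-1}$ if $d=1$, $N^{-2}\log N$ if $d=2$, and $N^{-2}$ if $d\ge3$. In particular, $\eps_N\le C(N^{-d/2}+N^{-1})$.

\begin{proposition}[concentration]\label{pr:conc}
If the initial law is $K$-regular, then for $f\in\cD$, $t\ge0$ and $p\ge2$,
\[
\|f(\eta_t)-\E f(\eta_t)\|_{L^p}\le C(1+K)\,p\,\Sigma,\qquad
\Sigma^2=\sup_{s\le t}\|\delta S_sf\|_2^2+\int_0^t\|\delta S_sf\|_2^2\,ds .
\]
\end{proposition}

\begin{proposition}[correlations]\label{pr:cor}
If the initial law is $K$-regular, then
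\[
\int_0^1\sup_{y\ne z}|\cC_t(y,z)|\,dt+\sup_{t\le1}\|m_t-\Phi_t^Nm_0\|_\infty\le C_K\eps_N .
\]
\end{proposition}

\begin{proposition}[contraction]\label{pr:contr}
For $N\ge N_0$, $f\in\cD$ and $q\in\{1,2\}$, we have $\|\delta S_tf\|_q\le Ce^{-ct}\|\delta f\|_q$.
\end{proposition}

\begin{proposition}[the deterministic flows]\label{pr:pde}
\textup{(i)} Let $U_{s,t}$ be the propagator of $\partial_th=(A+F_N'(g_t))h$ along an $\cS$-valued solution $g$ of \eqref{lat}. If $\sum_ih_i\equiv0$, then $\|U_{s,t}h\|_\infty\le Ce^{-c(t-s)}\|h\|_\infty$. Both $\Phi^N_t$ and $\Phi_t$ are Lipschitz for the uniform norm, with constant $Ce^{-ct}$.

\noindent\textup{(ii)} For $g\in\cS^{\Lambda_N}$ and $t\le1$, we have $\|\overline{\Phi_t^Ng}-\Phi_t\overline g\|_\infty\le Ca_t$.

\noindent\textup{(iii)} If $\gamma_n\to\gamma$ weakly-$*$ in $L^\infty(\Lambda;\cS)$, then $\Phi_t\gamma_n\to\Phi_t\gamma$ pointwise for each $t>0$. Moreover, $\sup_{t\ge0}|\langle\Phi_t\gamma_n-\Phi_t\gamma,G\rangle|\to0$ for $G\in C_c^\infty(\Lambda)$.
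\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:hydro}]
By enlarging $C_G$, we may assume that $N\ge N_0$ and that $G(\cdot/N)$ vanishes on $\Gamma_N$ and at its neighbours. Let the initial law $\mu$ be $K$-regular. By Propositions \ref{pr:conc} and \ref{pr:contr},
\begin{equation}\label{unifreg}
\mu S_t\ \text{ is }C(1+K)\text{-regular for all }t\ge0 .
\end{equation}
So Proposition \ref{pr:cor} can be restarted at any time. Choose $0=t_0<\dots<t_n=t$ with steps in $[1/2,1]$, or a single step if $t\le1$. By Proposition \ref{pr:pde}(i),
\begin{equation}\label{unifbias}
\|m_t-\Phi^N_tm_0\|_\infty\le\sum_{k=1}^nCe^{-c(t-t_k)}\big\|m_{t_k}-\Phi^N_{t_k-t_{k-1}}m_{t_{k-1}}\big\|_\infty\le C_K\eps_N .
\end{equation}
Put $g_t=\Phi^N_tm_0$ and $\rho_t=\Phi_t\overline{m_0}$. The same telescoping, now with the flow $\Phi$ and Proposition \ref{pr:pde}(ii), gives
\begin{equation}\label{unifdisc}
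\|\overline{g_t}-\rho_t\|_\infty\le Ca_{t\wedge1}.
\end{equation}

We claim that the quantity
\[
e(t)=N^{-d}\sum_xG(x/N)\cdot g_t(x)-\langle\rho_t,G\rangle
\]
is at most $C_G/N$ in absolute value, for all $t$. For $t\ge1$ this follows from \eqref{unifdisc}, and for $t=0$ it is a Riemann sum estimate. For $0<t\le1$, test \eqref{lat} and \eqref{pde} against $G$ and move the Laplacians onto $G$. By \eqref{unifdisc} and the gradient bound \eqref{lip} below, $|e'(t)|\le C_Ga_t$. Since $\int_0^1a_t\,dt\le2/N$, the claim follows.

The function $f=\langle\pi^N,G\rangle$ satisfies $\|\delta f\|_2\le C_GN^{-d/2}$. Together with \eqref{unifreg} and \eqref{unifbias}, the claim gives
\[
\sup_{t\ge0}\big\|\langle\pi_t^N,G\rangle-\langle\Phi_t\overline{m_0},G\rangle\big\|_{L^p}\le C_{K,G}\big(pN^{-d/2}+N^{-1}\big).
\]
Applying this to Dirac masses and integrating over $\eta_0$ proves (a). In case (b) we have $\|\overline{m_0}-\gamma\|_\infty\le C_\gamma/N$, and we conclude by Proposition \ref{pr:pde}(i). In case (c), $\overline{\he_0}$ converges in probability to $\gamma$ for the weak-$*$ topology, which is metrisable on $L^\infty(\Lambda;\cS)$. For $G\in C_c^\infty(\Lambda)$, the result thus follows from (a) and Proposition \ref{pr:pde}(iii). The case $G\in C_c(\overline\Lambda)$ follows by approximation in $L^1$, since $\he$ is bounded.
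\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stat}]
For large $T$, the map $\Phi_T$ is a strict contraction of $L^\infty(\Lambda;\cS)$. Its unique fixed point $\rho^*$ is fixed by every $\Phi_t$, since these maps commute. The exponential attraction follows from Proposition \ref{pr:pde}(i).

An invariant measure exists by compactness. The oscillation of $S_tf$ is at most $\|\delta S_tf\|_1$, so Proposition \ref{pr:contr} gives \eqref{erg} and uniqueness. Finally, start from a fixed configuration and let $t\to\infty$ in \eqref{unifreg} and \eqref{main}. This gives the regularity of $\mu_N^*$ and \eqref{statrate}.
\end{proof}

\section{Random walk estimates}\label{s:rw}

\subsection{One particle}
The operator $A$ generates the simple random walk with rate $N^2$ per edge, killed on $\{|x_1|=N+1\}$. Its semigroup $P_t$ has a symmetric kernel, obtained from the kernel on $\Z^d$ by odd reflections. The kernel on $\Z^d$ is a product of unimodal one-dimensional kernels bounded by $Ca_t$, so its discrete gradient has $\ell^1$ norm at most $Ca_t$. Hence
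\begin{gather}
P_t(x,y)\le Ca_t^d,\qquad\|P_t(x,\cdot)\|_2\le Ca_t^{d/2},\qquad P_t\one_{\Gamma_N}\le Ca_t,\label{ker}\\
\sup_{y\sim z}\sum_x|P_t(y,x)-P_t(z,x)|+\sup_x\sum_{y\sim z}|P_t(y,x)-P_t(z,x)|\le Ca_t .\label{grad}
\end{gather}
Writing $P_t=P_{t/2}P_{t/2}$, we deduce that
\begin{equation}\label{grad2}
\|P_t(y,\cdot)-P_t(z,\cdot)\|_2\le Ca_t^{1+d/2}\qquad(y\sim z).
\end{equation}

Let $\vartheta(u)=\frac{1+u_1}2b(1,\check u)+\frac{1-u_1}2b(-1,\check u)$ and $\vartheta_N=\vartheta\circ\iota$. The function $\vartheta_N$ is affine in $x_1$ and takes the reservoir values at $x_1=\pm(N+1)$. Therefore $\cA\vartheta_N$ is its discrete Laplacian in the transverse directions, which is bounded. A bounded solution of $\partial_tg=\cA g+h_t$ satisfies
\begin{equation}\label{duh}
g_t=\vartheta_N+P_t(g_0-\vartheta_N)+\int_0^tP_{t-s}(\cA\vartheta_N+h_s)\,ds .
\end{equation}
If $g$ is $\cS$-valued and $|h|\le C$, apply \eqref{grad} to this formula, restarting at time $t-1$ when $t>1$. We get
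\begin{equation}\label{lip}
|g_t(y)-g_t(z)|\le Ca_{t\wedge1}\qquad(y\sim z).
\end{equation}
This applies to $m_t$, to $\Phi_t^Ng$, and to $\cT_tg$, where $\cT_t$ denotes the flow of $\partial_tg=\cA g$. Note that $\cT_tg-\cT_tg'=P_t(g-g')$.

Let $\sP_t$ be the Dirichlet heat semigroup of $\Lambda$. For bounded $g$,
\begin{equation}\label{lclt}
\|\overline{P_tg}-\sP_t\overline g\|_\infty\le Ca_t\|g\|_\infty\qquad(t\le1).
\end{equation}
Indeed, this is trivial for $t\le N^{-2}$. Otherwise, represent both semigroups by odd reflections, which correspond to each other under $\iota$. By the local central limit theorem \cite[Chapter 2]{LL}, the law of the free walk, spread uniformly over the cells, is within $Ca_t$ of a Gaussian law in total variation. Moving the centre of the Gaussian within a cell costs $Ca_t$. Changing its first variance by the factor $(N+1)^2/N^2$ costs $C/N$. Lastly, the cells meeting the reflecting hyperplanes have Gaussian mass at most $Ca_t$.

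\subsection{Two particles}
Let $A^{(2)}$ generate two labelled stirring particles, killed as soon as one of them is killed. It acts on functions of pairs $y\ne z$, and its semigroup $P^{(2)}_t$ has a symmetric kernel. For a function $R$ on $\Lambda_N^2$, put
\[
\square R(y,z)=\one_{y\sim z}\,[R(y,y)+R(z,z)-R(y,z)-R(z,y)].
\]
Off the diagonal, $A^{(2)}R=(A\otimes I+I\otimes A)R-N^2\square R$. Thus
\begin{equation}\label{two}
P_t^{(2)}R=P_t^{\otimes2}R-N^2\int_0^tP^{(2)}_{t-s}\,\square\,P_s^{\otimes2}R\,ds .
\end{equation}

\begin{lemma}\label{le:two}
Let $\one_\sim$ be the indicator of neighbouring pairs. Then $P_t^{(2)}\one_\sim\le Ca_t^d$. If $R$ is the kernel of an operator of norm $\|R\|$ on $\ell^2(\Lambda_N)$, then $|P_t^{(2)}R|\le C\|R\|a_t^d$.
\end{lemma}

\begin{proof}
We have $\square(g\otimes g)\ge0$, so \eqref{two} yields Liggett's inequality $P_t^{(2)}(g\otimes g)\le P_tg\otimes P_tg$. Apply it to the indicator $g$ of the two ends of a bond. Bound one factor by $Ca_t^d$ and sum the other over all bonds. This proves the first claim.

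By \eqref{ker} and \eqref{grad2}, $|P_t^{\otimes2}R|\le C\|R\|a_t^d$ and $|\square P_s^{\otimes2}R|\le C\|R\|a_s^{d+2}\one_\sim$. The second claim now follows from \eqref{two}, because
\[
N^2\int_0^ta_{t-s}^d\,a_s^{d+2}\,ds\le Ca_t^d\,N^2\int_0^\infty a_s^3\,ds+Ca_t^{d+2}N^2t\le Ca_t^d .
\]
Here we split the integral at $t/2$.
\end{proof}

\subsection{Discrepancies}
Let $J=N^{-2}A+(2d+1)I$, which is the adjacency matrix of $\Lambda_N$ plus the identity. Choose $C_0\ge\lambda_1$ such that $|F_N'(g)h|\le C_0J|h|$ for all $g\in\cS^{\Lambda_N}$, and put
\[
k_t=e^{t(A+C_0J)}=e^{(2d+1)C_0t}P_{t(1+C_0/N^2)} .
\]
This kernel is symmetric and dominates $P_t$. By Duhamel's formula, $|U_{s,t}h|\le k_{t-s}|h|$. By \eqref{ker} and the Laplace transform of the walk,
\begin{equation}\label{ktail}
k_1(x,y)\le CN^{-d},\qquad\sum_yk_t(x,y)e^{|y-x|/N}\le Ce^{C_1t}.
\end{equation}

For two coupled copies, let $D_t=\{y:\eta_t(y)\ne\eta'_t(y)\}$ and $n_t(y)=\PP(y\in D_t)$. Exchanges move discrepancies and resets erase them. A new one can only be created by an arrow issued from $D_t$. Hence $\partial_tn\le(A+\lambda_1J)n$, and
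\begin{equation}\label{disc}
n_{s+t}\le k_tn_s .
\end{equation}
Let $\kappa_t(x,y)$ be the supremum of $n_t(y)$ over initial pairs that differ only at $x$. Then
\begin{equation}\label{osc}
\delta_xS_tf\le\sum_y\kappa_t(x,y)\,\delta_yf,\qquad\kappa_t\le k_t .
\end{equation}
We use Schur's test repeatedly: a nonnegative kernel whose row and column sums are at most $\alpha$ has norm at most $\alpha$ on every $\ell^q$. Here it gives
\begin{equation}\label{crude}
\|\delta S_tf\|_q\le e^{Ct}\|\delta f\|_q\qquad(1\le q\le\infty).
\end{equation}

\section{Concentration: proof of Proposition \ref{pr:conc}}\label{s:conc}

Put $f_s=S_{t-s}f$. The martingale $\cM_s=f_s(\eta_s)$ has jumps bounded by $2\Sigma$. Its predictable bracket is $\int\mathcal E(f_s)(\eta_s)\,ds$, where $\mathcal E(f)$ is the sum, over all transitions, of the rate times the squared increment of $f$. For $i,j\in E$ define
\[
\psi_s^{ij}(\eta,x)=f_s(\eta^{x\to i})-f_s(\eta^{x\to j}),\qquad
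\Psi_s(\eta)=\sum_{i,j}\sum_x\psi^{ij}_s(\eta,x)^2 .
\]
Then $0\le\Psi_s\le16\|\delta f_s\|_2^2$ and $\Psi_s\in\cD$. For fixed $N$, \eqref{osc} shows that the series below converge absolutely, uniformly in $\eta$ and $s\le t$.

\begin{lemma}\label{le:key}
For all $s\le t$, we have $\mathcal E(f_s)\le(\partial_s+\fL_N)\Psi_s+C\|\delta f_s\|_2^2$.
\end{lemma}

\begin{proof}
Let $\widetilde\fL$ be the generator of the pair $(\eta,x)$ in which $\eta$ evolves by $\fL_N$ and the tag $x$ is carried along by the exchanges. Let $\widetilde{\mathcal E}$ be the corresponding sum of squared increments. Fix $i,j$ and write $\psi=\psi_s^{ij}$. Then
\[
\partial_s\psi(\eta,x)=-(\fL_Nf_s)(\eta^{x\to i})+(\fL_Nf_s)(\eta^{x\to j}).
\]
We compare this with $-\widetilde\fL\psi$, transition by transition.
\begin{itemize}
\item Exchanges commute with the operation of setting the state at the tag. So do resets at sites other than $x$, and reactions at distance at least $2$ from $x$. Their contributions to $\partial_s\psi$ and $\widetilde\fL\psi$ cancel.
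\item The reset at $x\in\Gamma_N$ contributes $N^2\psi$ to $\partial_s\psi$. It contributes nothing to $\widetilde\fL\psi$, since $\psi(\eta,x)$ does not depend on $\eta(x)$.
\item A reaction at a site $y$ with $|y-x|\le1$ contributes at most $C\delta_yf_s$ to each term.
\end{itemize}
Therefore
\[
(\partial_s+\widetilde\fL)\psi=N^2\one_{\Gamma_N}(x)\psi+R,\qquad|R(\eta,x)|\le C\sum_{|y-x|\le1}\delta_yf_s ,
\]
and consequently
\[
(\partial_s+\widetilde\fL)\psi^2=\widetilde{\mathcal E}(\psi)+2N^2\one_{\Gamma_N}(x)\psi^2+2\psi R .
\]
Now sum over $i,j,x$. Exchanges only permute the positions of the tag, so the left-hand side becomes $(\partial_s+\fL_N)\Psi_s$. In $\widetilde{\mathcal E}$ we keep only the exchanges that move the tag. This gives
\begin{equation}\label{boch}
(\partial_s+\fL_N)\Psi_s+C\|\delta f_s\|_2^2\ \ge\ N^2\sum_{i,j}\Big\{\sum_x\sum_{y\sim x}\big[\psi_s^{ij}(\eta^{xy},y)-\psi_s^{ij}(\eta,x)\big]^2+2\sum_{x\in\Gamma_N}\psi_s^{ij}(\eta,x)^2\Big\}.
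\end{equation}

Take $x\sim y$, and choose $i=\eta(x)$ and $j=\eta(y)$. Then $(\eta^{xy})^{y\to j}=\eta^{x\to j}$, since both configurations have state $j$ at $x$ and at $y$. Hence
\[
\psi_s^{ij}(\eta^{xy},y)-\psi_s^{ij}(\eta,x)=f_s(\eta^{xy})-f_s(\eta).
\]
So the first sum in \eqref{boch} dominates the exchange part of $\mathcal E(f_s)$. The second sum dominates the reservoir part. The reaction part is at most $C\|\delta f_s\|_2^2$, because the reaction rates are bounded.
\end{proof}

By Lemma \ref{le:key} and Dynkin's formula, for all $s\le t$ and all $\eta$,
\[
\E\Big[\int_s^t\mathcal E(f_{s'})(\eta_{s'})\,ds'\ \Big|\ \eta_s=\eta\Big]\le16\|\delta f\|_2^2+C\int_s^t\|\delta f_{s'}\|_2^2\,ds'\le C\Sigma^2 .
\]
By the strong Markov property and the bound on the jumps, $\E[(\cM_t-\cM_{\sigma-})^2\,|\,\mathcal F_\sigma]\le C\Sigma^2$ for every stopping time $\sigma\le t$, with the convention $\cM_{0-}=\cM_0$. The John--Nirenberg inequality for martingales \cite[Chapter VI]{DM} states that such a bound implies $\|\cM_t-\cM_0\|_{L^p}\le Cp\Sigma$. Finally, regularity of the initial law gives $\|\cM_0-\E\cM_0\|_{L^p}\le Kp\|\delta S_tf\|_2\le Kp\Sigma$. This proves Proposition \ref{pr:conc}. \qed

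\smallskip
Combining Proposition \ref{pr:conc} with \eqref{crude}, we obtain for every $N$:
\begin{equation}\label{finreg}
\text{if $\mu$ is $K$-regular, then $\mu S_t$ is $C(1+K)e^{Ct}$-regular.}
\end{equation}

\section{Correlations and a replacement lemma}\label{s:cor}

\subsection{Proof of Proposition \ref{pr:cor}}
For $y\ne z$, apply the generator to $\he(y)\otimes\he(z)$, and subtract the equation for $m_t(y)\otimes m_t(z)$. This gives
\begin{equation}\label{coveq}
\partial_t\cC_t(y,z)=A^{(2)}\cC_t(y,z)-N^2\one_{y\sim z}\,(m_t(y)-m_t(z))^{\otimes2}+R_t(y,z),
\end{equation}
where, for all $y,z\in\Lambda_N$, we set
\[
R_t(y,z)=\Cov\big(F_N(\he_t)(y),\he_t(z)\big)+\Cov\big(\he_t(y),F_N(\he_t)(z)\big).
\]
For finitely supported $g$, the functions $\sum_yg(y)\cdot\he(y)$ and $\sum_yg(y)\cdot F_N(\he)(y)$ satisfy $\|\delta(\cdot)\|_2\le C\|g\|_2$. By \eqref{finreg} and the Cauchy--Schwarz inequality, each matrix entry of $\cC_0$, and of $R_t$ for $t\le1$, is therefore the kernel of an operator of norm at most $C_K$ on $\ell^2$. Duhamel's formula, Lemma \ref{le:two} and \eqref{lip} give, for $t\le1$,
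\[
\sup_{y\ne z}|\cC_t(y,z)|\le C_K\Big(a_t^d+\int_0^ta_s^d\,ds+N^2\int_0^ta_{t-s}^d\,a_s^2\,ds\Big).
\]
Since $N^2\int_0^1a_s^2\,ds=\log(1+N^2)$, the integral of the right-hand side over $[0,1]$ is at most $C_K\eps_N$.

By \eqref{taylor},
\[
\partial_tm_t=\cA m_t+F_N(m_t)+\E\,Q_N(\he_t-m_t).
\]
The last term is bounded by $C\sup_{y\sim z}|\cC_t(y,z)|$. Gronwall's lemma in the uniform norm completes the proof. \qed

\subsection{Replacement of quadratic terms}
From now on, we fix
\[
\tau=N^{-1/2},\qquad\text{so that}\quad a_\tau\le N^{-3/4}.
\]
The next lemma says that, after a time $\tau$, a product of neighbouring occupation variables can be replaced by a product of local averages. The error is small in the sense of single-site sensitivities.

\begin{lemma}\label{le:rep}
Let $g\in\cS^{\Lambda_N}$, let $\phi:\Lambda_N\to\R^E$ have finite support, and put $V(\eta)=\sum_y\phi(y)\cdot Q_N(\he-g)(y)$. Then
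\[
S_\tau V(\eta)=\sum_y\phi(y)\cdot Q_N(\cT_\tau\he-g)(y)+W(\eta),\qquad
\|\delta W\|_q\le C\tau\|\phi\|_q\quad(q=2,\infty).
\]
\end{lemma}

\begin{proof}
Write $W=W^0+W^1$, where $W^1=S_\tau V-S_\tau^0V$.

\smallskip\noindent\emph{Step 1: the dynamics without reaction.}
Started from $\eta$, this dynamics has mean $\cT_s\he$. So $W^0(\eta)$ is a linear combination of its covariances at time $\tau$ on the pairs $y\sim z$, with coefficients bounded by $C|\phi(y)|$. By \eqref{coveq} with $R=0$ and $\cC_0=0$, the covariance on $(y,z)$ equals
\[
-N^2\int_0^\tau\sum_{y'\sim z'}P^{(2)}_{\tau-s}(y,z;y',z')\,\big(\cT_s\he(y')-\cT_s\he(z')\big)^{\otimes2}\,ds .
\]
By \eqref{lip}, changing $\eta(x)$ changes the tensor square by at most $Ca_s|P_s(y',x)-P_s(z',x)|$. By \eqref{grad}, this last kernel, between bonds and sites, has row and column sums at most $Ca_s$. By Lemma \ref{le:two} and symmetry, the restriction of $P^{(2)}_{\tau-s}$ to neighbouring pairs has row and column sums at most $Ca^d_{\tau-s}$. Schur's test gives
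\[
\|\delta W^0\|_q\le C\|\phi\|_q\,N^2\int_0^\tau a_{\tau-s}\,a_s^2\,ds\le C\|\phi\|_q\,a_\tau\log(2N)\le C\tau\|\phi\|_q .
\]
For the second inequality we split the integral at $\tau/2$.

\smallskip\noindent\emph{Step 2: the reaction.}
We have $W^1=\int_0^\tau S_{\tau-s}\mathbb L_NS_s^0V\,ds$. By \eqref{crude}, it suffices to show that $\|\delta\,\mathbb L_NS^0_sV\|_q\le C\|\phi\|_q$. Let $\delta_{xx'}f$ be the largest mixed second difference of $f$ in the states of $x$ and $x'$. The reaction rates are bounded and have range one, so
\begin{equation}\label{mixed}
\delta_x\mathbb L_Nf\le C\sum_{|x'-x|\le1}\delta_{x'}f+C\sum_{x'\ne x}\delta_{xx'}f .
\end{equation}
Write $V=\sum_{y\sim z}V_{yz}$, where $V_{yz}$ depends only on $\eta(y),\eta(z)$ and is bounded by $C|\phi(y)|$. Without reaction, $\eta_s(y)$ is either a reservoir sample or the initial state at the end $X^y$ of the backward stirring path from $(y,s)$. We have $\PP(X^y=x)=P_s(y,x)$. For $f=S_s^0V_{yz}$, it follows that
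\[
\delta_xf\le C|\phi(y)|\,\PP(x\in\{X^y,X^z\}),\qquad
\delta_{xx'}f\le C|\phi(y)|\,\PP(\{X^y,X^z\}=\{x,x'\}).
\]
Thus both $\delta_xf$ and $\sum_{x'\ne x}\delta_{xx'}f$ are at most $C|\phi(y)|(P_s(y,x)+P_s(z,x))$. We insert this in \eqref{mixed}, sum over $y\sim z$, and apply Schur's test.
\end{proof}

\section{The coupled process: proof of Proposition \ref{pr:contr}}\label{s:coup}

We show that the mean effect of one discrepancy follows the linearised lattice equation, which is stable by Proposition \ref{pr:pde}(i). The proof of that proposition, in Section \ref{s:pde}, does not use the present section.

Fix $T\ge1$. Consider two coupled copies started from configurations $\eta\preceq\eta'$ that differ only at $x$. Put
\[
h_t=\E[\he_t'-\he_t],\qquad g_t=\Phi_t^N\he .
\]
The order is preserved, so $\one_{D_t}\le(\xi_t'-\xi_t)+(\omega_t-\omega'_t)$. Together with \eqref{disc}, this gives
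\begin{equation}\label{nh}
n_t\le C|h_t|,\qquad|h_t|\le Cn_t\le Ck_t(x,\cdot).
\end{equation}

\smallskip\noindent\emph{Step 1: linearisation.}
We claim that
\begin{equation}\label{lin}
\|h_T-U_{0,T}h_0\|_1\le C_TN^{-1/4},
\end{equation}
where $U$ is the propagator along $(g_t)$. By \eqref{taylor},
\[
\partial_th_t=(A+F_N'(g_t))h_t+e_t,\qquad e_t=\E\big[Q_N(\he'_t-g_t)-Q_N(\he_t-g_t)\big].
\]
For $t\le T$ we have $\|e_t\|_1\le C\|n_t\|_1\le C_T$, and $U_{t,T}$ has norm at most $C_T$ on $\ell^1$. It is therefore enough to prove that $\|e_t\|_1\le C_TN^{-1/4}$ for $\tau\le t\le T$.

Set $Z=\cT_\tau\he_{t-\tau}-g_t$ and $Z'=\cT_\tau\he'_{t-\tau}-g_t$. Test $e_t$ against a finitely supported $\phi$ with $\|\phi\|_\infty\le1$, and use the Markov property at time $t-\tau$ and Lemma \ref{le:rep}. Since $|W(\eta'_{t-\tau})-W(\eta_{t-\tau})|\le\|\delta W\|_\infty|D_{t-\tau}|$, we obtain
\begin{equation}\label{et}
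\|e_t\|_1\le C_T\tau+\sum_y\E\,|Q_N(Z')(y)-Q_N(Z)(y)| .
\end{equation}

Let $p=8d$. By \eqref{finreg} and \eqref{ker}, the variables $Z(y)$ and $Z'(y)$ are within $C_Ta_\tau^{d/2}$ of their means in $L^p$. Iterating Proposition \ref{pr:cor} with the help of \eqref{finreg}, we get $\|m_t-g_t\|_\infty\le C_T\eps_N$. Also $\|\cT_\tau m_{t-\tau}-m_t\|_\infty\le C\tau$. Hence $|\E Z(y)|\le C_T(\tau+\eps_N)$. Moreover, $|\E Z'-\E Z|=|P_\tau h_{t-\tau}|\le C_Ta_\tau^d$. Altogether,
\[
\|Z(y)\|_{L^p}+\|Z'(y)\|_{L^p}\le C_TN^{-3/8}.
\]

Next, $|Z'-Z|\le CP_\tau\one_{D_{t-\tau}}$. The variable $P_\tau\one_{D_{t-\tau}}(y)$ lies in $[0,1]$ and has mean at most $k_t(x,y)$. Since $Q_N$ is quadratic with range one, H\"older's inequality bounds the sum in \eqref{et} by $C_TN^{-3/8}\sum_yk_t(x,y)^{1-1/p}$. By H\"older's inequality again and \eqref{ktail},
\[
\sum_yk_t(x,y)^{1-1/p}\le\Big(\sum_yk_t(x,y)e^{|y-x|/N}\Big)^{1-1/p}\Big(\sum_ye^{-(p-1)|y-x|/N}\Big)^{1/p}\le C_TN^{1/8}.
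\]
This proves \eqref{lin}.

\smallskip\noindent\emph{Step 2: contraction.}
By Proposition \ref{pr:pde}(i) and \eqref{ktail},
\[
\|U_{0,T}h_0\|_\infty\le Ce^{-cT}\|U_{0,1}h_0\|_\infty\le Ce^{-cT}N^{-d}.
\]
By \eqref{ktail}, the mass of $k_t(x,\cdot)$ outside the ball of centre $x$ and radius $(C_1+1)Nt$ is at most $Ce^{-t}$. We use \eqref{lin} inside this ball for $t=T$, and \eqref{nh} outside it. This gives
\[
\|n_T\|_1\le\alpha:=CT^de^{-cT}+Ce^{-T}+C_TN^{-1/4}.
\]
By \eqref{disc} and \eqref{ktail}, it follows that $n_{T+1}(y)\le C\alpha N^{-d}$ for every $y$.

The only incomparable states are $0$ and $3$, and both lie below state $1$. By the triangle inequality, the last bound therefore holds for all pairs that differ only at $x$, with a doubled constant. Thus
\[
\kappa_{T+1}(x,y)\le\min\{C\alpha N^{-d},\,k_{T+1}(x,y)\}.
\]
The right-hand side is symmetric, and its row sums are at most $CT^d\alpha+Ce^{-T}$. Choose first $T$ and then $N_0$ so that this is at most $1/2$ for $N\ge N_0$. By \eqref{osc} and Schur's test, $\|\delta S_{T+1}f\|_q\le\frac12\|\delta f\|_q$. We conclude by iterating and using \eqref{crude}. \qed

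\section{The hydrodynamic equation}\label{s:pde}

The mild form of \eqref{pde} is
\begin{equation}\label{mild}
\rho_t=\vartheta+\sP_t(\gamma-\vartheta)+\int_0^t\sP_{t-s}\big(\Delta\vartheta+F(\rho_s)\big)\,ds .
\end{equation}
For a large constant $L$, the map $\rho\mapsto\rho+F(\rho)/L$ preserves $\cS$. Adding $L\rho$ to both sides of \eqref{pde} and using Picard iteration, we obtain a unique global solution, with values in $\cS$. The same holds for \eqref{lat}. Both flows are differentiable in the initial datum for the uniform norm, because the nonlinearities are quadratic.

\subsection{Stability: proof of Proposition \ref{pr:pde}(i)}
We write the proof for a solution $g$ of \eqref{lat}. Use the coordinates
\[
\sigma=g_0+g_1,\qquad w=g_1+g_3,\qquad v=g_1,
\]
where the subscripts now denote states. Put $\beta(x)=\sum_{y\sim x}(\lambda_2w+(\lambda_1-\lambda_2)v)(y)$. In these coordinates \eqref{lat} reads
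\begin{align*}
\partial_t\sigma&=\cA\sigma+1-(1+r)\sigma,\\
\partial_tw&=\cA w+\beta(1-w)-w,\\
\partial_tv&=\cA v+\beta(\sigma-v)+w-(r+2)v .
\end{align*}
In each line, $\cA$ is $A$ plus the corresponding nonnegative reservoir term.

Since $\sigma\ge v$ and $w\ge v$, we have $\partial_tv\ge\cA v-(r+1)v$. Integrating over $[t-1,t]$ gives
\[
v_t\ge e^{-(r+1)}(\inf b_1)(1-P_1\one)\qquad(t\ge1).
\]
By the central limit theorem, the walk is killed before time $1$ with a probability bounded below, uniformly in $N$ and in its starting point. So there is a constant $v_*>0$ such that
\begin{equation}\label{low}
w_t\ge v_t\ge v_*,\qquad\beta_t\ge\lambda_1v_*\qquad(t\ge1).
\end{equation}

A perturbation $h$ with $\sum_ih_i=0$ is described by its coordinates $(\dot\sigma,\dot w,\dot v)$. Let $\dot\beta$ be obtained from $(\dot w,\dot v)$ as $\beta$ is from $(w,v)$. The linearised system is
\begin{align*}
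\partial_t\dot\sigma&=A\dot\sigma-(1+r)\dot\sigma,\\
\partial_t\dot w&=A\dot w+(1-w)\dot\beta-(\beta+1)\dot w,\\
\partial_t\dot v&=A\dot v+(\sigma-v)\dot\beta+\beta\dot\sigma+\dot w-(\beta+r+2)\dot v .
\end{align*}
Its coefficients are bounded and its off-diagonal coefficients are nonnegative. It therefore satisfies the comparison principle.

Let $c=\min(1,\lambda_1v_*/2)$, and substitute $e^{-ct}(v_*/2,\,w_t,\,v_t)$ in the linearised system. Apart from nonnegative boundary terms, the left-hand sides minus the right-hand sides equal
\[
e^{-ct}\Big((1+r-c)\frac{v_*}2,\ \ (\beta-c)w,\ \ (\beta-c)v-\beta\frac{v_*}2\Big).
\]
By \eqref{low}, all three entries are nonnegative for $t\ge1$. So we have a supersolution whose coordinates lie between $e^{-ct}v_*/2$ and $e^{-ct}$. Gronwall's lemma on $[0,1]$, followed by comparison with multiples of this supersolution, gives $\|U_{0,t}h\|_\infty\le Ce^{-ct}\|h\|_\infty$. The bound on $U_{s,t}$ follows by restarting at time $s$. Differentiating the flow along a segment of initial data in the convex set $\cS^{\Lambda_N}$ gives the Lipschitz bound on $\Phi_t^N$.

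For \eqref{pde}, replace $P_t$ by $\sP_t$ and $\beta$ by $2d\ell(\rho)$, and read the inequalities in mild form. The argument is unchanged. Indeed, it used only three properties of the linear part: the semigroup is sub-Markovian; the reservoir term is nonnegative, with the contribution to $v$ at least $\inf b_1$ times the mass lost by the semigroup; and $\sup P_1\one<1$. \qed

\subsection{Proof of Proposition \ref{pr:pde}(ii) and (iii)}
Let $g_t=\Phi^N_tg$. We compare \eqref{duh}, for $h_s=F_N(g_s)$, with \eqref{mild}. We have $\overline{\vartheta_N}=\vartheta+O(1/N)$. By \eqref{lip},
\[
|F_N(g_s)-F(g_s)|\le C(a_s+\one_{\Gamma_N}),
\]
and $P_{t-s}\one_{\Gamma_N}\le Ca_{t-s}$ by \eqref{ker}.

For the source term, let $\nabla_k^\pm$ be the forward and backward difference quotients of step $1/N$ in the direction $k\ge2$. Then
\[
\overline{\cA\vartheta_N}=\sum_{k\ge2}\nabla_k^+\,\overline{(\nabla^-_k\vartheta)\circ\iota},\qquad
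\overline{(\nabla_k^-\vartheta)\circ\iota}=\partial_k\vartheta+O(1/N).
\]
Also, $\nabla^+_k\partial_k\vartheta$ is an average of translates of $\partial_k^2\vartheta$. Hence $\overline{\cA\vartheta_N}-\Delta\vartheta$ is a finite sum of averages of terms $f(\cdot+z)-f$, with $|f|\le C$ and $z$ a transverse vector of length at most $1/N$. The operator $\sP_s$ maps such a term to a function bounded by $Ca_s$.

Using also \eqref{lclt} and $\int_0^1a_s\,ds\le2/N\le Ca_t$, we find that $e_t=\|\overline{g_t}-\Phi_t\overline g\|_\infty$ satisfies
\[
e_t\le Ca_t+C\int_0^te_s\,ds\qquad(t\le1).
\]
Gronwall's lemma proves (ii).

In (iii), $\sP_t(\gamma_n-\gamma)\to0$ pointwise for $t>0$. By \eqref{mild} and Fatou's lemma, the bounded function $e_t=\limsup_n|\Phi_t\gamma_n-\Phi_t\gamma|$ satisfies $e_t\le C\int_0^t\sP_{t-s}e_s\,ds$. So it vanishes. The functions $t\mapsto\langle\Phi_t\gamma_n,G\rangle$ are uniformly Lipschitz, by \eqref{pde}, so they converge uniformly on bounded intervals. Large times are controlled by (i). \qed

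\subsection{Proof of Theorem \ref{th:slow}}
The semigroup of $D\Delta$ with the homogeneous mixed boundary conditions is sub-Markovian. One face is of Dirichlet or Robin type, so the strong maximum principle and Hopf's lemma show that its total mass at time $1$ has supremum smaller than $1$. The lost mass solves the linear problem with boundary datum $1$ and initial datum $0$. Hence the three properties listed at the end of the proof of Proposition \ref{pr:pde}(i) hold. The flow $\Phi_t$ is thus Lipschitz with constant $Ce^{-ct}$, where $C$ and $c$ may now depend on $D$ and $\theta_\pm$. As before, it has a unique fixed point $\rho^*$, which is exponentially attracting.

The graphical construction preserves the order for any exchange and reservoir rates. The stationary process therefore lies between the processes started from the constant configurations $2$ and $1$. The indicators of $\{0,1\}$, $\{1,3\}$ and $\{1\}$ are increasing functions of the state. Test their empirical densities at time $t$ against a nonnegative continuous function. By \cite[Theorem 1]{MSV}, the lower and upper bounds converge in probability to the values given by $\Phi_t\be_2$ and $\Phi_t\be_1$. Both profiles tend to $\rho^*$ as $t\to\infty$. These three densities determine the profile, so the theorem follows. \qed

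\section{Fluctuations}\label{s:clt}

We work under the hypotheses of Theorem \ref{th:clt}(a), with $N\ge N_0$. Constants may now depend on $K$, on the test functions and on the time horizon. For a lattice function $H$, put
\[
Y^N_t(H)=N^{-d/2}\sum_xH(x)\cdot(\he_t(x)-m_t(x)),\qquad\|H\|_N^2=N^{-d}\sum_x|H(x)|^2 .
\]
By \eqref{unifreg},
\begin{equation}\label{L2}
\|Y_t^N(H)\|_{L^2}\le C\|H\|_N ,
\end{equation}
with a constant that depends neither on $t$ nor on $H$. This shows that $Y_0$ extends to $L^2(\Lambda)$, and that $Y_0^N$ converges jointly on all test functions in $C_c(\overline\Lambda)$. It also shows that sampling a test function at $x/N$ or at $\iota x$ makes no difference in the limit. By \eqref{unifbias}, \eqref{unifdisc} and Proposition \ref{pr:pde}(iii),
\begin{equation}\label{mconv}
\overline{m_s}\to\rho_s=\Phi_s\gamma\quad\text{pointwise, for every }s>0 .
\end{equation}

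Call $H$ \emph{admissible} if it is smooth and compactly supported in $[0,t]\times\overline\Lambda$ and vanishes on $\Gamma$. We identify $H_s$ with the lattice function $H_s\circ\iota$. By Dynkin's formula, \eqref{taylor} and the symmetry of $A$,
\begin{equation}\label{dyn}
Y_t^N(H_t)=Y_0^N(H_0)+\int_0^tY_s^N\big((\partial_s+A+F_N'(m_s)^*)H_s\big)\,ds+\mathcal R^N_t(H)+\cM_t^N(H).
\end{equation}
Here $\cM^N(H)$ is a martingale, and
\[
\mathcal R_t^N(H)=\int_0^t\big(V_s(\eta_s)-\E V_s(\eta_s)\big)\,ds,\qquad
V_s(\eta)=N^{-d/2}\sum_yH_s(y)\cdot Q_N(\he-m_s)(y).
\]

\subsection{The Boltzmann--Gibbs principle}

\begin{lemma}\label{le:bg}
In every dimension, $\E\,\mathcal R_t^N(H)^2\le CN^{-1/4}$.
\end{lemma}

\begin{proof}
We have $\|\delta V_s\|_2\le C$, so $\Var V_s(\eta_s)\le C$ by \eqref{unifreg}. The pairs of times at distance at most $\tau$ therefore contribute at most $C\tau$ to the variance of the integral. For $s'\le s-\tau$, the Markov property gives
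\[
\big|\Cov\big(V_{s'}(\eta_{s'}),V_s(\eta_s)\big)\big|
=\big|\Cov\big(V_{s'}(\eta_{s'}),(S_\tau V_s)(\eta_{s-\tau})\big)\big|
\le C\,\big[\Var\,(S_\tau V_s)(\eta_{s-\tau})\big]^{1/2}.
\]
Apply Lemma \ref{le:rep} with $\phi=N^{-d/2}H_s$ and $g=m_s$. By \eqref{unifreg}, the remainder $W(\eta_{s-\tau})$ has standard deviation at most $C\tau$. The main term is $N^{-d/2}\sum_yH_s(y)\cdot Q_N(Z+z)(y)$, where
\[
Z=P_\tau(\he_{s-\tau}-m_{s-\tau}),\qquad z=\cT_\tau m_{s-\tau}-m_s .
\]
The function $z$ is deterministic and $\|z\|_\infty\le C\tau$. We expand $Q_N(Z+z)$ into three parts.
\begin{itemize}
\item The part $Q_N(z)$ is deterministic.
\item The part bilinear in $Z$ and $z$ gives $Y^N_{s-\tau}(P_\tau H')$, for some $H'$ with $\|H'\|_N\le C\tau$. By \eqref{L2}, its $L^2$ norm is at most $C\tau$.
\item By \eqref{unifreg} and \eqref{ker}, $\|Z(y)\|_{L^4}^2\le Ca_\tau^d\le CN^{-3d/4}$. The sum has $O(N^d)$ terms, so the part $Q_N(Z)$ has $L^2$ norm at most $CN^{d/2}N^{-3d/4}=CN^{-d/4}$.
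\end{itemize}
The covariance is thus at most $C(\tau+N^{-d/4})\le CN^{-1/4}$.
\end{proof}

\subsection{Proof of Theorem \ref{th:clt}}
\emph{Step 1: the martingale.}
The jumps of $\cM^N(H)$ are $O(N^{-d/2})$. The time derivative of its bracket is
\begin{align*}
&N^{2-d}\sum_{\{x,y\}:\,x\sim y}\big[(H_s(x)-H_s(y))\cdot(\he_s(x)-\he_s(y))\big]^2\\
&\qquad+N^{-d}\sum_{x,j}\Big\{c_{\eta_s(x)j}(\beta(x,\eta_s))+N^2\one_{\Gamma_N}(x)b_j(x/N)\Big\}\big[H_s(x)\cdot(\be_j-\he_s(x))\big]^2 .
\end{align*}
The reservoir part is $O(1/N)$, because $H_s=O(1/N)$ on $\Gamma_N$. The rest is $N^{-d}$ times a sum of $O(N^d)$ bounded functions of one site or of two neighbouring sites. It is therefore bounded, and its variance is $O(N^{-d})$ by \eqref{unifreg}. Its mean, integrated in time, is computed from Proposition \ref{pr:cor}, \eqref{lip} and \eqref{mconv}. We obtain
\[
\langle\cM^N(H)\rangle_t\longrightarrow\varsigma^2:=\int_0^t\cQ(\rho_s;H_s)\,ds\qquad\text{in }L^2 .
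\]
By Taylor's formula, the bounded process $\exp(i\cM^N+\frac12\langle\cM^N\rangle)$ is a martingale up to a drift of order $N^{-d/2}$. Hence
\begin{equation}\label{mclt}
\E\big[e^{i\cM_t^N(H)}\,\big|\,\eta_0\big]\longrightarrow e^{-\varsigma^2/2}\qquad\text{in }L^1 .
\end{equation}
The same computation applies to a finite sum $\sum_k\cM^N_{t_k}(H^k)$, with $H_s=\sum_k\one_{s\le t_k}H_s^k$. These martingales are thus asymptotically jointly Gaussian and independent of $\eta_0$.

\smallskip\noindent\emph{Step 2: choice of the test function.}
Fix $G\in C_c^\infty(\Lambda)$ and $\epsilon>0$, and let $\phi=\phi^{t,G}$. There is an admissible $H$ with $H_t=G$ such that
\begin{equation}\label{approx}
\sup_{s\le t}\|H_s-\phi_s\|_{L^2}^2+\int_0^t\Big(\|H_s-\phi_s\|_{H^1}^2+\big\|(\partial_s+\Delta+F'(\rho_s)^*)H_s\big\|_{L^2}^2\Big)ds\le\epsilon^2 .
\end{equation}
To construct it, approximate $F'(\rho)^*\phi$ in $L^2([0,t]\times\Lambda)$ by some $f\in C_c^\infty((0,t)\times\Lambda)$. Solve $\partial_sH+\Delta H=-f$ with $H_t=G$ and $H|_\Gamma=0$. The energy estimate for the heat equation makes the left-hand side of \eqref{approx} arbitrarily small. By odd reflection, $H$ is smooth up to $\Gamma$ and decays rapidly in $\check u$, together with its derivatives. A cutoff in $\check u$ then makes it admissible.

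Since $H_s\circ\iota$ vanishes on $\{|x_1|=N+1\}$, we have $AH_s=(\Delta H_s)\circ\iota+O(1/N)$ on all of $\Lambda_N$. By \eqref{lip}, \eqref{mconv} and dominated convergence, for $s>0$,
\[
\big\|(\partial_s+A+F_N'(m_s)^*)H_s\big\|_N\longrightarrow\big\|(\partial_s+\Delta+F'(\rho_s)^*)H_s\big\|_{L^2},
\]
and the left-hand side is uniformly bounded. So \eqref{dyn}, \eqref{L2} and Lemma \ref{le:bg} give
\begin{equation}\label{rep}
\limsup_{N\to\infty}\big\|Y_t^N(G)-Y_0^N(H_0)-\cM_t^N(H)\big\|_{L^2}\le C\epsilon .
\end{equation}
We apply Step 1 and let $\epsilon\to0$. This proves the convergence of the finite-dimensional distributions in (a).

\smallskip\noindent\emph{Step 3: tightness.}
Formula \eqref{dyn} also holds for the time-independent lattice function $G(\cdot/N)$. Its integrands are then bounded in $L^2$, so the two integral terms are tight in the space of continuous paths, by Kolmogorov's criterion. The martingale has vanishing jumps and a uniformly Lipschitz bracket, so it is tight with continuous limits. This completes the proof of (a).

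\smallskip\noindent\emph{Step 4: the stationary state.}
By Theorem \ref{th:stat}, the measures $\mu^*_N$ are $C$-regular and associated with $\rho^*$. The proofs of \eqref{mclt} and \eqref{rep} did not use the convergence of $Y^N_0$, so they apply, with $\rho_s=\rho^*$. By regularity and Proposition \ref{pr:contr},
\[
\big\|\E[Y_t^N(G)\,|\,\eta_0]\big\|_{L^2}\le C_Ge^{-ct},
\]
where $C_G$ does not depend on $t$. Taking conditional expectations in \eqref{rep}, we see that $\limsup_N\|Y_0^N(H_0)\|_{L^2}\le C_Ge^{-ct}+C\epsilon$. Now $Y_t^N(G)$ has the law of $Y_0^N(G)$. Letting $\epsilon\to0$, we obtain
\[
\limsup_{N\to\infty}\big|\E\,e^{iY_0^N(G)}-e^{-\varsigma_t^2/2}\big|\le C_Ge^{-ct},\qquad
\varsigma_t^2=\int_0^t\cQ\big(\rho^*;e^{s(\Delta+F'(\rho^*)^*)}G\big)\,ds .
\]
The quantity $\varsigma_t^2$ increases with $t$. It is bounded, since by \eqref{rep} and \eqref{L2} the $L^2$ norm of the martingale is asymptotically at most $C_G+C\epsilon$. We let $t\to\infty$. As $Y_0^N(G)$ is linear in $G$, this proves (b). \qed

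\subsection{Proof of Proposition \ref{pr:opt}}
Put $\alpha=\sqrt{1+r}$, $\sigma_\infty=1/(1+r)$ and $\zeta=b_0+b_1-\sigma_\infty\ne0$. The equation for $\sigma$ in Section \ref{s:pde} is linear, so it is also satisfied exactly by $\sigma_N(x)=\mu_N^*(\eta(x)\in\{0,1\})$. By the maximum principle, its bounded stationary solutions on the lattice and in the continuum are
\[
\sigma_N(x)=\sigma_\infty+\zeta\,\frac{\cosh(\alpha_Nx_1/N)}{\cosh(\alpha_N(1+1/N))},\qquad
\sigma^*(u)=\sigma_\infty+\zeta\,\frac{\cosh(\alpha u_1)}{\cosh\alpha}.
\]
Here $2N^2(\cosh(\alpha_N/N)-1)=\alpha^2$, so that $\alpha_N=\alpha+O(N^{-2})$. Riemann sums of smooth compactly supported functions have error $O(N^{-2})$. Therefore
\[
\mu_N^*\big(\langle\pi^N,G\rangle\big)-\langle\rho^*,G\rangle
=-\frac{\zeta\,\alpha\tanh\alpha}{N}\int_\Lambda g(u)\frac{\cosh(\alpha u_1)}{\cosh\alpha}\,du+O(N^{-2}),
\]
which is of exact order $N^{-1}$.

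Next, $\sigma^*<1$ in $\Lambda$, since it is a strict convex combination of two distinct numbers in $[0,1]$. The transitions $2\to0$ and $3\to1$ contribute $\int(1-\sigma^*)g^2>0$ to $\cQ(\rho^*;G)$. Their contribution is continuous on $L^2$, so the variance in Theorem \ref{th:clt}(b) is positive. By Fatou's lemma, the variance of $\langle\pi^N,G\rangle$ under $\mu_N^*$ is at least $c_GN^{-d}$ for large $N$. Adding the squared bias gives the lower bound for \eqref{statrate}. The lower bound for \eqref{main} follows by letting $t\to\infty$ and using Theorem \ref{th:stat}. \qed

\end{document}
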